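\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbZ{\mathbb{Z}}
\def\bbM{\boldsymbol{M}}
\def\OO{\mathscr{O}}
\def\Oc{\mathscr{O}_{\mathrm{c}}}
\def\AA{\mathfrak{A}}
\def\eAA{\mathfrak{eA}}
\def\pt{\mathrm{pt}}
\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
\def\Ber{\mathrm{Ber}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\SSet{\mathsf{SSet}}
\def\SLoc{\mathsf{SLoc}}
\def\eSLoc{\mathsf{eSLoc}}
\def\eSAlg{\mathsf{eS}^\ast\mathsf{Alg}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
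\newcommand{\und}[1]{\widetilde{#1}}

\title{A direct construction of enriched super-quantum field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hack, Hanisch and Schenkel associate to every enriched super-field theory an enriched functor $\eAA:\eSLoc\to\eSAlg$ and establish for it locality, super-causality and the time-slice axiom. We give a short proof of their theorem which treats all superpoints at once. One integration by parts yields the functor. One commutator argument shows that every enriched morphism, supersymmetry transformations included, induces an isomorphism onto the local algebra of its image. What remains are two statements about supports on a single superspacetime. We also correct a sign in the super-causality relation, which matters only in spacetime dimension one.
\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
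Locally covariant quantum field theory \cite{BFV} describes a physical model by a functor from spacetimes to algebras, subject to three axioms. Embeddings of spacetimes give embeddings of algebras (locality), causally disjoint regions give commuting algebras (causality), and any neighborhood of a Cauchy surface carries all observables (time-slice axiom). Supersymmetry does not fit into this scheme immediately, because ordinary morphisms of supermanifolds have no room for its anticommuting parameters.

For free fields on Lorentz manifolds the verification of the axioms goes back to Dimock \cite{Dimock}. B\"ar and Ginoux \cite{BG} later treated Green-hyperbolic operators systematically. In \cite{HHS}, Hack, Hanisch and Schenkel extended this theory to supermanifolds and accommodated supersymmetry by letting morphisms depend on the parameters of a Grassmann algebra $\Lambda_n$. Their main result \cite[Theorem 7.11]{HHS} states that every enriched super-field theory defines an enriched functor satisfying the three axioms. Their proof, the only one known to us, follows the established route. It derives adjointness, an exact sequence, uniqueness and naturality for the super-Green's operators, verifies the axioms for a classical functor, and transfers them along a quantization functor. Injectivity at the last step is referred to the multilinear algebra of Fewster and Verch \cite[Appendix A]{FV}. The whole chain is then run a second time over $\Lambda_n$, through two auxiliary enriched categories.

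Our purpose is to replace this chain by a direct argument, based on two observations. First, if the usual integration by parts for Green's operators is performed with a morphism inserted, the result does not depend on the morphism. This one identity gives both the symmetry and the covariance of the commutator function. Second, commutators with fields reduce any non-zero element of a graded ideal to a non-zero \emph{Grassmann constant}. Enriched morphisms fix these constants, so they are injective for every $n$, and their images can be read off from supports. We therefore need neither the uniqueness of Green's operators nor the full exact sequence, no classical or quantization functor, no basis theorem for the field algebra, and no separate treatment of $n=0$. No result of \cite{HHS} is used in the proof.

The individual techniques are classical. Lemma \ref{lem:green} merges the computations in \cite[Lemmas 3.2 and 3.3]{BG}. Lemma \ref{lem:cauchy} is a variant of Dimock's cutoff argument \cite[Lemma A.3]{Dimock}, see also \cite[Section 3]{FV}, which works with one Cauchy surface instead of two. Lemma \ref{lem:simple} combines Chevalley's representation of a Clifford algebra \cite{Chevalley} with the textbook proof that Weyl algebras are simple. Khavkine and Moretti \cite{KM} prove simplicity for the scalar field algebra by iterated commutators, and Su, Zhao and Zhu \cite{SZZ} prove graded analogues. Signs are organized by a commutation factor in the sense of Scheunert \cite{Scheunert}. Our contribution is to arrange these tools so that they prove the enriched theorem in a single pass.

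One point of the statement needs a correction. If the number of odd dimensions is odd, the super-causality relation printed in \cite{HHS} fails for a pair of unit elements, so it holds only when its hypothesis is never met. We prove the relation with the correct sign. All other assertions of the theorem are proved as stated there.

The paper is arranged as follows: Section \ref{sec:prelim} fixes the definitions and lists the three textbook facts on which we rely. Section \ref{sec:main} contains the entire proof, ending with Theorem \ref{theo:main}. In Section \ref{sec:example} we compare the two forms of super-causality and show, using a $1\vert1$-dimensional example, that the correction is necessary.

\section{\label{sec:prelim}Preliminaries on enriched super-field theories}
We recall the setting of \cite{HHS}. Formulas involving degrees are stated for homogeneous elements and extended linearly.

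\paragraph{Super-Cartan supermanifolds:}
The representation theoretic data of a theory include a Lorentz vector space $W$ and a real spin representation $S$. We put
\[
p:=\dim(S)\bmod 2~.
\]
A super-Cartan supermanifold $\bbM=(M,\Omega,E)$ is a supermanifold of dimension $\dim(W)\vert\dim(S)$ with a super-spin connection $\Omega$ and a supervielbein $E$, i.e.\ an even non-degenerate one-form with values in $W\oplus S$. The supervielbein makes the reduced manifold $\und M$ an oriented and time-oriented Lorentz manifold, which is always assumed to be globally hyperbolic. Supports and the causal and chronological sets $J^\pm$, $I^\pm$ are taken in $\und M$.

We write $\OO(\bbM)$ for the global sections of the structure sheaf and $\Oc(\bbM)$ for those of compact support. The Berezinian density of $E$ defines a pairing
\[
\ip{F_1}{F_2}:=\int_M\Ber(E)\,F_1F_2=(-1)^{|F_1||F_2|}\ip{F_2}{F_1}
\]
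of parity $p$ on sections whose supports have compact intersection. If $\ip{u}{F}=0$ for all $F\in\Oc(\bbM)$, then $u=0$, as one sees by testing in a chart with multiples of the monomials in the odd coordinates.

\paragraph{Enriched categories:}
Let $\Lambda_n$ be the real Grassmann algebra on $n\geq0$ generators and $\pt_n$ the corresponding superpoint. A category enriched over supersets, or $\SSet$-category, amounts to one ordinary category for each $n$, all with the same objects, together with base change functors. These are the identity on objects and depend functorially on superalgebra morphisms $\lambda:\Lambda_n\to\Lambda_m$. A $\SSet$-functor is a family of functors, one for each $n$, which agree on objects and commute with base change.

The objects of $\eSLoc$ form a chosen class of super-Cartan supermanifolds. The set $\eSLoc(\bbM,\bbM')(\pt_n)$ consists of the morphisms $\chi:\pt_n\times M\to\pt_n\times M'$ over $\pt_n$ such that
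\begin{enumerate}
\item the reduced map $\und\chi$ is an open embedding whose image $U_\chi$ is causally compatible, i.e.\ $J^\pm_{U_\chi}(x)=J^\pm(x)\cap U_\chi$ for all $x\in U_\chi$;
\item $\chi$ is an isomorphism onto $\pt_n\times M'\vert_{U_\chi}$;
\item $\chi$ pulls back $\Omega'$ and $E'$ to $\Omega$ and $E$, as one-forms relative to $\pt_n$.
\end{enumerate}
By the third condition, $\und\chi$ preserves metric, orientation and time-orientation. For $n=0$ one obtains the ordinary category $\SLoc$.

The objects of $\eSAlg$ are the super-$\ast$-algebras, i.e.\ unital complex superalgebras with an even antilinear involution obeying $(ab)^\ast=(-1)^{|a||b|}b^\ast a^\ast$. The set $\eSAlg(A,A')(\pt_n)$ consists of the $\Lambda_n^\bbC$-linear super-$\ast$-algebra morphisms $\kappa:\Lambda_n^\bbC\otimes A\to\Lambda_n^\bbC\otimes A'$. Here $\Lambda_n^\bbC$ is the complexification, and the involution fixes $\Lambda_n$.

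In both categories base change is extension of scalars. Writing $\lambda$ also for $\lambda\otimes\id$, it is characterized by $\chi_\lambda^\ast\circ\lambda=\lambda\circ\chi^\ast$ and $\kappa_\lambda\circ\lambda=\lambda\circ\kappa$. It does not change $\und\chi$.

\paragraph{Enriched super-field theories:}
Set $\OO(\bbM/\pt_n):=\Lambda_n\otimes\OO(\bbM)$, likewise for $\Oc$, and identify $F$ with $1\otimes F$. Operators $T$ and the pairing are extended by
\begin{equation}\label{eqn:signs}
\begin{aligned}
T(\zeta\otimes F)&:=(-1)^{|T||\zeta|}\,\zeta\otimes TF~,\\
\ip{\zeta_1\otimes F_1}{\zeta_2\otimes F_2}&:=(-1)^{p(|\zeta_1|+|\zeta_2|)+|\zeta_2||F_1|}\,\zeta_1\zeta_2\ip{F_1}{F_2}~.
\end{aligned}
\end{equation}
The extended pairing is the Berezin integral along the fibers of $\pt_n\times M\to\pt_n$.

\begin{defi}[{\cite[Definitions 4.2 and 6.15]{HHS}}]
An enriched super-field theory assigns to each object $\bbM$ of $\eSLoc$ a super-differential operator $P$ on $\OO(\bbM)$ of parity $p$, such that:
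\begin{itemize}
\item[(P1)] $\ip{F_1}{PF_2}=(-1)^{p|F_1|}\ip{PF_1}{F_2}$ whenever $\supp F_1\cap\supp F_2$ is compact.
\item[(P2)] There are linear maps $G^\pm:\Oc(\bbM)\to\OO(\bbM)$ of parity $p$ with $PG^\pm F=F=G^\pm PF$ and $\supp G^\pm F\subseteq J^\pm(\supp F)$.
\item[(P3)] $\chi^\ast P=P\chi^\ast$ on $\OO(\bbM'/\pt_n)$, for all $n$ and all $\chi\in\eSLoc(\bbM,\bbM')(\pt_n)$.
\end{itemize}
\end{defi}
We fix such a theory and omit the label $\bbM$ from the operators and the pairing. Inserting \eqref{eqn:signs} shows that (P1) and (P2) hold unchanged for sections over $\pt_n$. Being a differential operator, $P$ does not enlarge supports.

\paragraph{Standard facts:}
We use the following results.
\begin{itemize}
\item[(F1)] For compact sets $K,K'$ and a Cauchy surface $\Sigma$ in a globally hyperbolic manifold, $J^+(K)\cap J^-(K')$ and $J^\pm(K)\cap J^\mp(\Sigma)$ are compact. The two sets $J^\pm(\Sigma)=\Sigma\cup I^\pm(\Sigma)$ cover the manifold. See \cite[Appendix A.5]{BGP}.
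\item[(F2)] Every open cover of a supermanifold has a subordinate partition of unity \cite[Proposition 4.2.7]{CCF}. In particular, if $C$ is compact and $N\supseteq C$ is open, some section with compact support in $N$ equals $1$ near $C$.
\item[(F3)] The fiberwise Berezin integral of a compactly supported relative density is invariant under isomorphisms over $\pt_n$ whose reduced map preserves orientations \cite[\S 3.10]{DM}.
\end{itemize}

\paragraph{Push-forwards:}
Let $\chi\in\eSLoc(\bbM,\bbM')(\pt_n)$ and $H\in\Oc(\bbM/\pt_n)$. We denote by $\chi_\ast H$ the unique section with compact support in $U_\chi$ whose pull-back is $H$. Thus $\chi_\ast$ is an even $\Lambda_n$-linear bijection onto the sections with compact support in $U_\chi$. We have
\begin{equation}\label{eqn:push}
\id_\ast=\id~,\qquad(\chi'\circ\chi)_\ast=\chi'_\ast\,\chi_\ast~,\qquad(\chi_\lambda)_\ast\,\lambda=\lambda\,\chi_\ast~,\qquad\chi_\ast P=P\chi_\ast~,
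\end{equation}
because in each equation both sides produce sections supported in the image of the relevant morphism and with equal pull-backs. Since $\chi$ preserves $\Ber(E)$, (F3) gives
\begin{equation}\label{eqn:adjoint}
\ip{H'}{\chi_\ast H}=\ip{\chi^\ast H'}{H}\qquad\text{for all }H'\in\OO(\bbM'/\pt_n)~.
\end{equation}

\section{\label{sec:main}Construction of the enriched super-quantum field theory}

\subsection{A Green's identity and its consequences}
Put $G:=G^+-G^-$ and $\tau(H_1,H_2):=\ip{GH_1}{H_2}$ for $H_1,H_2\in\Oc(\bbM/\pt_n)$.

\begin{lem}\label{lem:green}
For all $\chi\in\eSLoc(\bbM,\bbM')(\pt_n)$ and $H_1,H_2\in\Oc(\bbM/\pt_n)$,
\begin{equation}\label{eqn:green}
\ip{G^\pm\chi_\ast H_1}{\chi_\ast H_2}=(-1)^{p(|H_1|+1)}\ip{H_1}{G^\mp H_2}~.
\end{equation}
\end{lem}
\begin{proof}
The section $u:=\chi^\ast G^\pm\chi_\ast H_1$ has parity $|H_1|+p$ and satisfies $Pu=H_1$ by (P3) and (P2). As $U_\chi$ is causally compatible, $\supp u\subseteq J^\pm(\supp H_1)$. By (F1), this support meets that of $G^\mp H_2$ in a compact set. Using \eqref{eqn:adjoint}, (P2) and (P1), the left-hand side of \eqref{eqn:green} is therefore
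\[
\ip{u}{H_2}=\ip{u}{PG^\mp H_2}=(-1)^{p(|H_1|+p)}\ip{Pu}{G^\mp H_2}~.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:tau}
\begin{itemize}
\item[(i)] $\tau(\chi_\ast H_1,\chi_\ast H_2)=\tau(H_1,H_2)$ for all $\chi\in\eSLoc(\bbM,\bbM')(\pt_n)$.
\item[(ii)] On $\Oc(\bbM)$ the form $\tau$ is even, satisfies $\tau(F_1,F_2)=-(-1)^{|F_1||F_2|+p}\,\tau(F_2,F_1)$, and has radical $P\Oc(\bbM)$.
\end{itemize}
\end{cor}
\begin{proof}
The right-hand side of \eqref{eqn:green} does not involve $\chi$, so comparison with $\chi=\id$ gives (i). The form $\tau$ is even because $G$ and the pairing have the same parity. Taking $\chi=\id$ and $n=0$ in \eqref{eqn:green}, we get
\[
\tau(F_1,F_2)=-(-1)^{p(|F_1|+1)}\ip{F_1}{GF_2}=-(-1)^{|F_1||F_2|+p}\,\tau(F_2,F_1)~.
\]
In particular, the left and right radicals agree. They equal $\ker G$, which contains $P\Oc(\bbM)$ by (P2). Conversely, if $GF=0$, then $G^+F=G^-F$ has compact support by (F1), and $F=PG^+F$.
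\end{proof}

\begin{lem}\label{lem:cauchy}
Let $U\subseteq\und M$ be an open set containing a Cauchy surface $\Sigma$. Then every $F\in\Oc(\bbM)$ is congruent modulo $P\Oc(\bbM)$ to a section supported in $U$.
\end{lem}
\begin{proof}
The sets $N^\pm:=U\cup J^\pm(\Sigma)=U\cup I^\pm(\Sigma)$ form an open cover of $\und M$. By (F2) we may assume that $K:=\supp F$ lies in one of them, say in $N^-$; for $N^+$, exchange future and past. The set $C:=J^+(K)\cap J^-(\Sigma)$ is compact. Choose $\rho\in\Oc(\bbM)$ supported in $N^-$ and equal to $1$ near $C$, and put
\[
F':=F-P(\rho\,G^+F)=P\big((1-\rho)\,G^+F\big)~.
\]
By the first expression, $F'$ is congruent to $F$ and has compact support in $N^-$. By the second, its support lies in $J^+(K)\setminus C$ and so misses $J^-(\Sigma)$. Hence $\supp F'\subseteq U$.
\end{proof}

\subsection{The superalgebras \texorpdfstring{$\AA(\bbM)$}{A(M)}}
Let $\beta:=\mathrm{i}$ if $p=0$ and $\beta:=1$ if $p=1$. The field algebra $\AA(\bbM)$ of \cite{HHS} is the unital complex algebra generated by symbols $\Phi(F)$, real-linear in $F\in\Oc(\bbM)$, with the relations
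\begin{equation}\label{eqn:relations}
\Phi(PF)=0~,\qquad\Phi(F_1)\Phi(F_2)-(-1)^{|F_1||F_2|+p}\,\Phi(F_2)\Phi(F_1)=\beta\,\tau(F_1,F_2)\,\one~.
\end{equation}
It is a super-$\ast$-algebra with $|\Phi(F)|=|F|$ and $\Phi(F)^\ast=\Phi(F)$, since the involution sends each relator to plus or minus itself. We set $\AA(\bbM/\pt_n):=\Lambda_n^\bbC\otimes\AA(\bbM)$ and $\Phi(\zeta\otimes F):=\zeta\otimes\Phi(F)$. For open $U\subseteq\und M$, the \emph{local algebra} $\AA_{\bbM}(U)\subseteq\AA(\bbM)$ is the unital subalgebra generated by the $\Phi(F)$ with $\supp F\subseteq U$.

The relations also respect the number of fields modulo $2$. This gives a second $\bbZ_2$-grading $\ell$ on $\AA(\bbM/\pt_n)$, with $\ell(\Phi(F))=1$ and $\ell(\zeta)=0$ for $\zeta\in\Lambda_n^\bbC$. For elements or operators that are homogeneous in both gradings, define
\begin{equation}\label{eqn:bracket}
\eps(a,b):=(-1)^{|a||b|+p\,\ell(a)\ell(b)}~,\qquad[a,b]:=ab-\eps(a,b)\,ba~.
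\end{equation}
For $p=0$ this is the ordinary supercommutator. A \emph{derivation} is an operator $d$ with $d(bc)=d(b)\,c+\eps(d,b)\,b\,d(c)$. As usual, $[a,\,\cdot\,]$ is a derivation, the bracket of two derivations is a derivation, and $d[b,c]=[db,c]+\eps(d,b)[b,dc]$. Elements of $\Lambda_n^\bbC$ have zero bracket with everything, and \eqref{eqn:signs} turns \eqref{eqn:relations} into
\begin{equation}\label{eqn:ccr}
\Phi(PH)=0~,\qquad[\Phi(H_1),\Phi(H_2)]=\beta\,\tau(H_1,H_2)\otimes\one
\end{equation}
for sections in $\Oc(\bbM/\pt_n)$.

\begin{lem}\label{lem:simple}
\begin{itemize}
\item[(i)] $\AA(\bbM)\neq0$.
\item[(ii)] Every non-zero bigraded two-sided ideal of $\AA(\bbM/\pt_n)$ contains an element $\zeta\otimes\one$ with $0\neq\zeta\in\Lambda_n^\bbC$.
\end{itemize}
\end{lem}
\begin{proof}
Let $V:=\Oc(\bbM)/P\Oc(\bbM)$, with $\ell=1$ on $V$. Then $\Phi$ factors through $V$. By Corollary \ref{cor:tau} (ii), $\tau$ is an even non-degenerate form on $V$ with $\tau(v,w)=-\eps(v,w)\,\tau(w,v)$.

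(i) Let $B$ be the complex tensor algebra of $V$ modulo all brackets $[v,w]$ with $v,w\in V$. These have tensor degree two, so $B\neq0$. Let $d_v$ be the derivation of the tensor algebra, of the same bidegree as $v$, with $d_v(w)=\frac\beta2\tau(v,w)$. It maps $V$ to scalars, hence kills the brackets and descends to $B$. Let $L_v$ be left multiplication by $v$ on $B$. Then $[L_v,L_w]=0$ and $[d_v,L_w]=\frac\beta2\tau(v,w)$. Also $[d_v,d_w]=0$, since this derivation vanishes on $V$. Therefore
\[
[L_v+d_v,\,L_w+d_w]=\tfrac\beta2\big(\tau(v,w)-\eps(v,w)\,\tau(w,v)\big)=\beta\,\tau(v,w)~,
\]
and $\Phi(v)\mapsto L_v+d_v$ is a unital representation of $\AA(\bbM)$ on $B\neq0$.

(ii) Let $a\neq0$ belong to the ideal. Choose linearly independent homogeneous $v_1,\dots,v_r\in V$ such that $a$ is a polynomial in the $x_i:=\Phi(v_i)$ with coefficients in $\Lambda_n^\bbC$. The relations let us exchange two factors at the cost of a sign and a shorter word, and they make $x_i^2$ a scalar if $\eps(v_i,v_i)=-1$. So we can write $a$ as a finite sum
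\[
a=\sum_k x_1^{k_1}\cdots x_r^{k_r}\,\zeta_k~,\qquad\zeta_k\in\Lambda_n^\bbC~,
\]
in which $k_i\leq1$ whenever $\eps(v_i,v_i)=-1$. We do not need this expression to be unique.

By non-degeneracy there are $w_i\in V$ with $\tau(w_i,v_j)=\delta_{ij}$, and since $\tau$ is even we may take $|w_i|=|v_i|$. The derivations $\partial_i:=\beta^{-1}[\Phi(w_i),\,\cdot\,]$ preserve the ideal, because it is bigraded. They vanish on $\Lambda_n^\bbC$ and satisfy $\partial_ix_j=\delta_{ij}$. Hence $\partial_i$ acts on each of the above monomials by lowering $k_i$ by one and multiplying by $\pm k_i$. Choose $k$ with $\zeta_k\neq0$ and $k_1+\dots+k_r$ maximal. Then the ideal contains
\[
\partial_1^{k_1}\cdots\partial_r^{k_r}\,a=\pm\,k_1!\cdots k_r!\;\zeta_k\otimes\one~.\qedhere
\]
\end{proof}

\subsection{The \texorpdfstring{$\SSet$}{SSet}-functor \texorpdfstring{$\eAA:\eSLoc\to\eSAlg$}{eA}}
\begin{propo}\label{propo:functor}
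There is a unique $\SSet$-functor $\eAA:\eSLoc\to\eSAlg$ with $\eAA(\bbM)=\AA(\bbM)$ and
\begin{equation}\label{eqn:functor}
\eAA(\chi)\big(\Phi(H)\big)=\Phi(\chi_\ast H)
\end{equation}
for all $\chi\in\eSLoc(\bbM,\bbM')(\pt_n)$ and $H\in\Oc(\bbM/\pt_n)$. Each $\eAA(\chi)$ is an isomorphism
\begin{equation}\label{eqn:image}
\AA(\bbM/\pt_n)\;\xrightarrow{\ \simeq\ }\;\Lambda_n^\bbC\otimes\AA_{\bbM'}(U_\chi)\;\subseteq\;\AA(\bbM'/\pt_n)~.
\end{equation}
\end{propo}
\begin{proof}
For $F\in\Oc(\bbM)$, the element $\Phi(\chi_\ast F)$ is hermitian and has the same bidegree as $\Phi(F)$. These elements satisfy the relations \eqref{eqn:relations}, by \eqref{eqn:ccr}, $\chi_\ast P=P\chi_\ast$ and Corollary \ref{cor:tau} (i). So they define a super-$\ast$-algebra morphism $\AA(\bbM)\to\AA(\bbM'/\pt_n)$. Its $\Lambda_n^\bbC$-linear extension $\eAA(\chi)$ satisfies \eqref{eqn:functor} and preserves both gradings.

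A morphism in $\eSAlg$ with source $\AA(\bbM)$ is determined by its values on the $\Phi(F)$. This gives uniqueness. It also shows that the first three equations of \eqref{eqn:push} imply, in this order, that $\eAA$ respects identities, compositions and base change.

The kernel of $\eAA(\chi)$ is a bigraded ideal. For $\zeta\neq0$ we have $\eAA(\chi)(\zeta\otimes\one)=\zeta\otimes\one\neq0$, by Lemma \ref{lem:simple} (i) for $\bbM'$. Hence the kernel is zero by Lemma \ref{lem:simple} (ii). The image is the algebra in \eqref{eqn:image}, because $\chi_\ast H$ runs through all sections with compact support in $U_\chi$.
\end{proof}

The functor constructed in \cite[Section 7]{HHS} has the same algebras and acts on generators by \eqref{eqn:functor}, so it coincides with $\eAA$.

\subsection{The axioms of enriched locally covariant quantum field theory}
\begin{theo}\label{theo:main}
The $\SSet$-functor $\eAA:\eSLoc\to\eSAlg$ of an enriched super-field theory has the following properties for every $n\geq0$:
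\begin{itemize}
\item Enriched locality: For all $\chi\in\eSLoc(\bbM,\bbM')(\pt_n)$, the morphism $\eAA(\chi)$ is injective, hence monic.
\item Enriched super-causality: Let $\chi_i\in\eSLoc(\bbM_i,\bbM)(\pt_n)$, $i=1,2$, have causally disjoint images $U_{\chi_i}$. Then $[a_1,a_2]=0$ for all $a_i$ in the image of $\eAA(\chi_i)$. Explicitly,
\begin{equation}\label{eqn:causality}
a_1a_2=(-1)^{|a_1||a_2|+\dim(S)\,\ell(a_1)\ell(a_2)}\,a_2a_1
\end{equation}
for homogeneous $a_1,a_2$. If $\dim(S)$ is even, only homogeneity in parity is required.
\item Enriched time-slice axiom: If $\chi\in\eSLoc(\bbM,\bbM')(\pt_n)$ and $U_\chi$ contains a Cauchy surface of $\und{M'}$, then $\eAA(\chi)$ is an isomorphism.
\end{itemize}
\end{theo}
\begin{proof}
Locality is contained in \eqref{eqn:image}.

For super-causality, let $F_i\in\Oc(\bbM)$ be supported in $U_{\chi_i}$. By (P2), $GF_1$ and $F_2$ have disjoint supports, so $[\Phi(F_1),\Phi(F_2)]=0$. By \eqref{eqn:image}, such fields and $\Lambda_n^\bbC$ generate the two images. The derivation rule, applied in each argument, extends the vanishing of the bracket to all their elements.

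If $U_\chi$ contains a Cauchy surface, Lemma \ref{lem:cauchy} and $\Phi(PF)=0$ give $\AA_{\bbM'}(U_\chi)=\AA(\bbM')$. The time-slice axiom now follows from \eqref{eqn:image}.
\end{proof}

\begin{rem}
The case $n=0$ is the non-enriched result \cite[Theorem 5.11]{HHS}, with the same correction of sign. Equation \eqref{eqn:functor} says that $\Phi$ is an enriched natural transformation, so the enriched locally covariant quantum field of \cite{HHS} needs no separate construction.
\end{rem}

\section{\label{sec:example}An example concerning super-causality}
In \cite[Theorems 5.11 and 7.11]{HHS}, super-causality is stated as
\begin{equation}\label{eqn:printed}
a_1a_2+(-1)^{\dim(S)+1}(-1)^{|a_1||a_2|}\,a_2a_1=0
\end{equation}
for all $a_1,a_2$ of definite parity in the two images. For even $\dim(S)$ this is exactly \eqref{eqn:causality}. For odd $\dim(S)$ it agrees with \eqref{eqn:causality} when $\ell(a_1)=\ell(a_2)=1$, in particular for the fields. However, for $a_1=a_2=\one$ it reads $2\cdot\one=0$, which contradicts Lemma \ref{lem:simple} (i). Thus for odd $\dim(S)$ the printed assertion is true precisely for those theories which have no causally disjoint pair of morphisms. Theorem \ref{theo:main} therefore covers every case in which it is true.

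\paragraph{Two superparticles:}
Such pairs do occur, since the axioms do not require spacetimes to be connected. We use the superparticle of \cite[Section 8.1]{HHS}, where $\dim(W)=\dim(S)=1$. Take as objects $\bbR^{1\vert1}$ and the disjoint union of two copies of it, with $\Omega=0$ and $E=(\dd t+\theta\,\dd\theta,\,\dd\theta)$ on each component. Let $P:=\partial_t\circ(\partial_\theta+\theta\,\partial_t)$. Then
\[
P(f+\theta h)=\dot h+\theta\ddot f~,\qquad\ip{f_1+\theta h_1}{f_2+\theta h_2}=\int(f_1h_2+h_1f_2)\,\dd t~.
\]
Integration by parts gives (P1), and integrating once or twice from $\mp\infty$ gives (P2). Property (P3) holds because $P$ is the composite of the two super-vector fields dual to $E$. The inclusions of the two components have causally disjoint images, so \eqref{eqn:printed} fails for this theory.

\begin{rem}
The discrepancy is confined to $\dim(W)=1$. The data of \cite{HHS} include an invariant form on $S$, either symplectic or positive definite, and an equivariant pairing $\Gamma:S\otimes S\to W$ with $\Gamma(s,s)\neq0$ for $s\neq0$. If $\dim(S)$ is odd, the form is definite. Then $s\mapsto\Gamma(s,s)$ maps the unit sphere onto a compact Lorentz invariant set of non-zero vectors, which boosts exclude for $\dim(W)\geq2$. In a connected one-dimensional spacetime any two points are causally related. Hence Theorem \ref{theo:main} gives the statement of \cite{HHS} verbatim whenever $\dim(W)\geq2$ or all spacetimes are non-empty and connected.
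\end{rem}

\end{document}
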